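\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Moments of Characteristic Polynomials of Real Elliptic Matrices via Random Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kivimae's asymptotics for the integral moments of the absolute characteristic polynomial of the real elliptic ensemble in the real bulk. We show that the $\ell$-th moment in dimension $N$ is an explicit factor times the probability that a certain random partition has at most $N$ parts. The Cauchy--Schwarz inequality reduces the estimate of this probability to the case $\ell=2$, where it is a bound on the remainder of a Taylor series. The proof uses no eigenvalue densities, Pfaffians or asymptotics of orthogonal polynomials, and it does not depend on the parity of $N$ or $\ell$.
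\end{abstract}

\section{Introduction}

Moments of the absolute determinant of a shifted random matrix arise when one counts the zeros of a random vector field by the Kac--Rice formula. For isotropic Gaussian fields which are not gradients, the relevant matrices come from the real elliptic ensemble. Even moments are averages of polynomials in the matrix entries, and several exact methods apply to them. Odd moments are harder, because the absolute value cannot be dropped.

Kivimae \cite{Kiv} found the asymptotics of all integral moments in the real bulk, through an analysis of the Pfaffian point process of real eigenvalues. In this paper we prove his theorem, with the same range of parameters, error term and uniformity, by a shorter and more elementary argument. Its only inputs beyond basic analysis and Gaussian calculus are textbook facts about Schur polynomials.

\subsection{Result}

For $\tau\in[0,1)$, let $A_{N,\tau}$ be a random real $N\times N$ matrix with density proportional to
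\[
\exp\left(-\frac{N}{2(1-\tau^2)}\left(\Tr (AA^t)-\tau\Tr (A^2)\right)\right).
\]
The following is Theorem 1.1 of \cite{Kiv}.

\begin{theorem}[Kivimae]\label{thm:main}
Fix $\tau\in[0,1)$, $\ell\in\N$ and $\epsilon>0$. Uniformly over real $\mu$ with $|\mu|<1+\tau-\epsilon$, we have
\[
\E|\det(A_{N,\tau}-\mu I)|^{\ell}=e^{\frac{N\ell}{2}\left(\frac{\mu^2}{1+\tau}-1\right)}N^{\ell(\ell-1)/4}C_\tau(\ell)\left(1+O(N^{-1})\right),
\]
where
\[
C_\tau(\ell)=\frac{(1+\tau)^{\ell/2}}{(1-\tau^2)^{\ell(\ell+1)/4}}\cdot\frac{(2\pi)^{\ell/2}}{2^{\ell(\ell-1)/4}\prod_{j=1}^{\ell}\Gamma(j/2)}.
\]
\end{theorem}

We deduce it from a sharper statement, which shows that the error $O(N^{-1})$ comes only from Stirling's formula. Put $X_{n,\tau}=\sqrt n\,A_{n,\tau}$. This is a centered Gaussian matrix with covariances
\begin{equation}\label{eq:cov}
\E X_{ij}X_{pq}=\delta_{ip}\delta_{jq}+\tau\,\delta_{iq}\delta_{jp}.
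\end{equation}
The real Ginibre matrix $G_n=X_{n,0}$ has independent standard Gaussian entries, and we write $m_n(k)=\E|\det G_n|^k$. For $x\in\R$, define $Q_{N,\ell}(x,\tau)$ by
\begin{equation}\label{eq:Q}
\E|\det(X_{N,\tau}-xI)|^\ell=m_N(\ell)\,e^{\frac{\ell x^2}{2(1+\tau)}}\,\frac{(1+\tau)^{\ell/2}}{(1-\tau^2)^{\ell(\ell+1)/4}}\;Q_{N,\ell}(x,\tau).
\end{equation}

\begin{theorem}\label{thm:Q}
Fix $\tau\in[0,1)$ and $\ell\in\N$. Then $Q_{N,\ell}(x,\tau)\le1$ for all $N\ge1$ and $x\in\R$. For each $\theta\in(0,1)$ there are $C,c>0$ such that
\[
Q_{N,\ell}(x,\tau)\ge1-Ce^{-cN}\qquad\text{whenever }x^2\le\theta(1+\tau)^2N.
\]
\end{theorem}

\subsection{Related Results}

The cases $\ell=1$ and $\ell=2$ of Theorem \ref{thm:main} go back to Fyodorov \cite{Fyo} and to Fyodorov and Tarnowski \cite{FT}. An exact formula for the second moment, in terms of Hermite polynomials, was found by Akemann, Phillips and Sommers \cite{APS}. We do not use these results.

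The only proof of the full theorem that we know of is the one in \cite{Kiv}. It expresses the moment through the $\ell$-point correlation function of the real eigenvalues in dimension $N+\ell$. This function is a Pfaffian whose kernel, found by Forrester and Nagao \cite{FN} in even dimensions, has to be computed in odd dimensions as well. The kernel and its derivatives are then estimated with the Plancherel--Rotach asymptotics, and the $\ell$ points are merged. That route also gives multi-point asymptotics, which we do not consider here. For matrices with independent entries, and so for $\tau=0$, Cipolloni and Landon \cite{CL} have since used Dyson Brownian motion to treat all real $\ell\ge0$, with relative error $O(N^{-c})$ for a small $c>0$.

The work closest to ours in method concerns Schur expansions. Sommers and Khoruzhenko \cite{SK} computed $\E s_\lambda(G_n)$. Forrester and Rains \cite{FR} rederived their formula from averages over the orthogonal group, and Lemma \ref{lem:schur} below is a known variant of this computation. Expansions of this kind are applied to even moments at $\tau=0$ in \cite{FR} and by Serebryakov and Simm \cite{SS}. For the complex Ginibre ensemble, \cite{SS} also interprets the expansion as the distribution function of the top row of a random partition, and Dea\~no and Simm \cite{DS} express the even moments through a gap probability. Proposition \ref{prop:exact} is a formula of the same type. At $\tau=0$ the expansion behind it is, after Kummer's transformation, the classical formula for the moments of a noncentral Wishart determinant \cite[Theorem 10.3.7]{Mui}. Ginibre integrals deformed by exponentials of traces have also been studied as tau functions by Orlov \cite{Orl}.

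Finally, the positivity in Lemma \ref{lem:pos} is a form of the theorem of Krein and Adler that certain Wronskians of Hermite polynomials have no real zeros (see \cite{Adl,GG}). We include short proofs of both lemmas.

\subsection{Method}

We move the shift $x$ and the parameter $\tau$ out of the determinant and into the density. The moment becomes a Ginibre average of $|\det G_N|^\ell$ against the weight $\exp(a\Tr G_N+\frac\tau2\Tr G_N^2)$, for a suitable $a$. We expand this weight, rather than the determinant, in Schur polynomials. The absolute value then causes no difficulty, since $|\det G_N|$ is unchanged by multiplication with orthogonal matrices.

The terms of the resulting series are nonnegative and depend on $N$ and $\ell$ only through $N+\ell$. The dimension $N$ enters separately only as a bound on the number of parts of the partitions. If this bound is raised to $N+\ell$, the series becomes a Gaussian integral in dimension $N+\ell$, which gives the explicit factor in \eqref{eq:Q}. Thus $Q_{N,\ell}$ is a probability. This is where we need $\tau\ge0$ and $\ell\in\N$, and we make no claim about the conjecture of \cite{Kiv} for other values.

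Section \ref{sec:exact} proves this exact formula. Section \ref{sec:proof} deduces both theorems from a single tail bound which does not involve $\ell$. Section \ref{sec:tail} obtains that bound from the second moment.

\section{Characteristic Polynomials and Partitions}\label{sec:exact}

For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, let $|\lambda|$ be the sum of its parts and $L(\lambda)$ the number of its nonzero parts. We call $\lambda$ \emph{even} if all of its parts are even. If $Y$ is an $n\times n$ matrix and $L(\lambda)\le n$, then $s_\lambda(Y)$ denotes the Schur polynomial of the eigenvalues of $Y$, which is homogeneous of degree $|\lambda|$. We recall three classical facts; see \cite[\S I.3, \S I.4 and \S VII.3]{Mac} and \cite{GW}.

\begin{enumerate}
\item[(S1)] (The Cauchy and Jacobi--Trudi identities.) Let $H(z)=\sum_kh_kz^k$, with $h_0=1$ and $h_k=0$ for $k<0$. Then, degree by degree,
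\[
\prod_{i=1}^nH(y_i)=\sum_{L(\lambda)\le n}\det[h_{\lambda_i-i+j}]_{i,j=1}^n\;s_\lambda(y_1,\dots,y_n),
\]
and the determinant has the same value for all $n\ge L(\lambda)$.
\item[(S2)] $s_\lambda$ is the character of an irreducible polynomial representation $\rho$ of $GL_n(\R)$. It has a vector $v\ne0$ with $\rho(T)v=\prod_iT_{ii}^{\lambda_i}\,v$ for all upper triangular $T$.
\item[(S3)] The Haar average of $s_\lambda$ over $O(n)$ is $1$ if $\lambda$ is even, and $0$ otherwise.
\end{enumerate}

For $a\in\R$ and $\tau\in[0,1)$, set $V(Y)=a\Tr Y+\frac\tau2\Tr Y^2$. Taking $H(z)=e^{az+\tau z^2/2}$ in (S1) gives
\begin{equation}\label{eq:cauchy}
e^{V(Y)}=\sum_{L(\lambda)\le n}w_\lambda\,s_\lambda(Y),\qquad w_\lambda=w_\lambda(a,\tau):=\det[h_{\lambda_i-i+j}].
\end{equation}
The coefficients $w_\lambda$ are polynomials in $(a,\tau)$ and do not depend on $n$.

\begin{lem}\label{lem:pos}
If $\lambda$ is even, then $w_\lambda\ge0$.
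\end{lem}

\begin{proof}
By continuity we may assume $\tau>0$. Let $\varphi$ be the centered Gaussian density of variance $\tau$. Then $h_k=\frac1{k!}\int\xi^k\varphi(\xi-a)\,d\xi$ for $k\ge0$, and $\partial_ah_k=h_{k-1}$. Putting $\nu_i=\lambda_i+n-i$, we get $w_\lambda=\det[\partial_a^{\,n-j}h_{\nu_i}]_{i,j=1}^n$. Now $\partial_a^{\,j}\varphi(\xi-a)$ equals $\tau^{-j}\varphi(\xi-a)$ times a monic polynomial of degree $j$ in $\xi$. So Andr\'eief's identity (the Cauchy--Binet formula for integrals) gives
\[
w_\lambda=\frac{\tau^{-n(n-1)/2}}{\prod_i\nu_i!}\int_{\xi_1>\dots>\xi_n}\det[\xi_j^{\nu_i}]_{i,j=1}^n\prod_{i<j}(\xi_i-\xi_j)\prod_{j}\varphi(\xi_j-a)\,d\xi .
\]
It is therefore enough to show that $\det[\xi_j^{\nu_i}]\ge0$ whenever $\xi_1>\dots>\xi_n$ and the integers $\nu_1>\dots>\nu_n\ge0$ satisfy $\nu_i\equiv n-i\pmod 2$.

We use induction on $n$, the case $n=1$ being clear. Since $\nu_n$ is even, we may factor out $\prod_j\xi_j^{\nu_n}\ge0$ and assume that $\nu_n=0$. The last row then consists of ones. Subtracting from each column the one to its right, we find
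\[
\det[\xi_j^{\nu_i}]_{i,j=1}^n=\det[\xi_j^{\nu_i}-\xi_{j+1}^{\nu_i}]_{i,j=1}^{n-1}=\nu_1\cdots\nu_{n-1}\int\det[\eta_j^{\nu_i-1}]_{i,j=1}^{n-1}\,d\eta,
\]
where $\eta_j$ ranges over $(\xi_{j+1},\xi_j)$. The integrand is nonnegative by the induction hypothesis.
\end{proof}

Next we average the terms of \eqref{eq:cauchy}. For even $\lambda$, define
\[
[z]_\lambda=\prod_{i=1}^{L(\lambda)}(z-i+1)(z-i+3)\cdots(z-i+\lambda_i-1),
\]
which is positive for $z\ge L(\lambda)$. Let $\chi_p$ be the length of a standard Gaussian vector in $\R^p$, so that
\begin{equation}\label{eq:chi}
\E\chi_p^k=2^{k/2}\,\frac{\Gamma((p+k)/2)}{\Gamma(p/2)},\qquad \E\chi_p^{k+2}=(p+k)\,\E\chi_p^k.
\end{equation}

\begin{lem}\label{lem:schur}
Let $k\ge0$ and $L(\lambda)\le n$. If $\lambda$ is even, then
\begin{equation}\label{eq:schur}
\E\left[|\det G_n|^ks_\lambda(G_n)\right]=\prod_{i=1}^n\E\chi_{n-i+1}^{\lambda_i+k}=m_n(k)\,[n+k]_\lambda .
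\end{equation}
If $\lambda$ is not even, the expectation on the left is zero.
\end{lem}

\begin{proof}
The Gram--Schmidt process gives $G_n=OT$, where $O$ is Haar distributed on $O(n)$, the upper triangular matrix $T$ is independent of $O$, and the $T_{ii}$ are independent with the laws of $\chi_{n-i+1}$. Take $\rho$ and $v$ from (S2), and put
\[
B=\E\left[|\det G_n|^k\rho(G_n)\right],\qquad P=\E\rho(O),\qquad\gamma=\prod_{i=1}^n\E\chi_{n-i+1}^{\lambda_i+k}.
\]
Then $Bv=\gamma Pv$. For $U\in O(n)$ we have $B\rho(U)=B$ and $P\rho(U)=P$, so $B-\gamma P$ vanishes on every $\rho(U)v$. Each invertible matrix is an orthogonal matrix times an upper triangular one, so these vectors have the same span as the $GL_n(\R)$-orbit of $v$. By irreducibility this span is the whole space, and hence $B=\gamma P$.

Taking traces and using (S3) gives the first equality in \eqref{eq:schur}, as well as the vanishing. The empty partition gives $m_n(k)=\prod_{p=1}^n\E\chi_p^k$, and the second equality then follows from \eqref{eq:chi}.
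\end{proof}

The terms of \eqref{eq:cauchy} with $|\lambda|\le j$ add up to the Taylor polynomial of $e^{V(Y)}$ of degree $j$. As $|\Tr Y^2|\le\Tr YY^t$, these polynomials are all bounded in absolute value by $\exp(|a\Tr Y|+\frac\tau2\Tr YY^t)$. Since $\tau<1$, dominated convergence and Lemma \ref{lem:schur} give
\begin{equation}\label{eq:series}
\E\left[|\det G_n|^ke^{V(G_n)}\right]=m_n(k)\sum_{L(\lambda)\le n}w_\lambda\,[n+k]_\lambda .
\end{equation}
Here and from now on, all sums are over even partitions.

For $k=0$, the left side of \eqref{eq:series} factors over the diagonal entries and the pairs of opposite off-diagonal entries. For independent standard Gaussians $g,g'$ we have $\E e^{ag+\tau g^2/2}=(1-\tau)^{-1/2}e^{a^2/(2(1-\tau))}$ and $\E e^{\tau gg'}=(1-\tau^2)^{-1/2}$. Therefore
\begin{equation}\label{eq:Z}
Z_n=Z_n(a,\tau):=\E e^{V(G_n)}=(1-\tau)^{-n/2}(1-\tau^2)^{-n(n-1)/4}\,e^{\frac{na^2}{2(1-\tau)}}.
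\end{equation}
By Lemma \ref{lem:pos} and the case $k=0$ of \eqref{eq:series},
\[
\P_n(\lambda):=\frac{w_\lambda\,[n]_\lambda}{Z_n}
\]
is a probability measure on the even partitions with $L(\lambda)\le n$. We can now state the exact formula.

\begin{prop}\label{prop:exact}
Let $N,\ell\ge1$ be integers, let $x\in\R$, and put
\begin{equation}\label{eq:a}
a=x\sqrt{\frac{1-\tau}{1+\tau}}.
\end{equation}
Then $Q_{N,\ell}(x,\tau)=\P_{N+\ell}(L\le N)$.
\end{prop}

\begin{proof}
Substitute $X_{N,\tau}=xI-\sqrt{1-\tau^2}\,Y$ in the density of $X_{N,\tau}$. The density of $Y$ is then proportional to $\exp(-\frac12\Tr YY^t+V(Y))$, so $Y$ has density $e^V/Z_N$ with respect to the law of $G_N$. By \eqref{eq:series},
\begin{align*}
\E|\det(X_{N,\tau}-xI)|^\ell&=\frac{(1-\tau^2)^{N\ell/2}}{Z_N}\,m_N(\ell)\sum_{L(\lambda)\le N}w_\lambda\,[N+\ell]_\lambda\\
&=m_N(\ell)\,(1-\tau^2)^{N\ell/2}\,\frac{Z_{N+\ell}}{Z_N}\;\P_{N+\ell}(L\le N).
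\end{align*}
By \eqref{eq:Z} and \eqref{eq:a},
\[
(1-\tau^2)^{N\ell/2}\,\frac{Z_{N+\ell}}{Z_N}=\frac{e^{\frac{\ell x^2}{2(1+\tau)}}}{(1-\tau)^{\ell/2}(1-\tau^2)^{\ell(\ell-1)/4}}=e^{\frac{\ell x^2}{2(1+\tau)}}\,\frac{(1+\tau)^{\ell/2}}{(1-\tau^2)^{\ell(\ell+1)/4}},
\]
which is the factor in \eqref{eq:Q}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:Q}}\label{sec:proof}

From now on $a$ and $x$ are related by \eqref{eq:a}. We must show that under $\P_{N+\ell}$, the number of parts is unlikely to take any of its $\ell$ largest possible values. The next lemma, proved in Section \ref{sec:tail}, deals with the very largest value.

\begin{lem}\label{lem:tail}
Fix $\tau\in[0,1)$ and $\theta\in(0,1)$. There are $C,c>0$ such that $\P_n(L=n)\le Ce^{-cn}$ whenever $x^2\le\theta(1+\tau)^2n$.
\end{lem}

The other values reduce to this one.

\begin{lem}\label{lem:cs}
For all integers $n\ge1$ and $k\ge0$,
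\[
\P_{n+k}(L=n)^2\le(1-\tau^2)^{-k^2/2}\,\frac{m_n(2k)}{m_n(k)^2}\;\P_n(L=n).
\]
\end{lem}

\begin{proof}
Applying the Cauchy--Schwarz inequality to each moment of $\chi$ in \eqref{eq:schur}, we get, for even $\lambda$ with $L(\lambda)=n$,
\[
m_n(k)\,[n+k]_\lambda\le m_n(2k)^{1/2}\,[n]_\lambda^{1/2}\,[n+2k]_\lambda^{1/2}.
\]
Multiply by $w_\lambda\ge0$, sum over these $\lambda$, and apply the same inequality to the sum. This gives
\[
\bigl(m_n(k)\,Z_{n+k}\,\P_{n+k}(L=n)\bigr)^2\le m_n(2k)\cdot Z_n\,\P_n(L=n)\cdot Z_{n+2k}\,\P_{n+2k}(L=n).
\]
The last probability is at most $1$, and $Z_nZ_{n+2k}/Z_{n+k}^2=(1-\tau^2)^{-k^2/2}$ by \eqref{eq:Z}.
\end{proof}

We also need the standard asymptotics of $m_n(k)$ for a fixed integer $k\ge0$, which supply the constant in \cite{Kiv} as well. Stirling's formula gives $\Gamma(\frac{n+j}2)=\sqrt{2\pi}\,(n/2)^{(n+j-1)/2}e^{-n/2}(1+O(n^{-1}))$ for fixed $j$. The product $m_n(k)=\prod_{p=1}^n\E\chi_p^k$ telescopes by \eqref{eq:chi}, so
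\begin{equation}\label{eq:stirling}
m_n(k)=2^{nk/2}\prod_{j=1}^k\frac{\Gamma((n+j)/2)}{\Gamma(j/2)}=\left(\frac ne\right)^{nk/2}n^{k(k-1)/4}\,C_0(k)\left(1+O(n^{-1})\right),
\end{equation}
where $C_0(0)=1$. In particular $m_n(2k)/m_n(k)^2=O(n^{k^2/2})$.

\begin{proof}[Proof of Theorem \ref{thm:Q}]
By Proposition \ref{prop:exact},
\[
1-Q_{N,\ell}(x,\tau)=\sum_{n=N+1}^{N+\ell}\P_{N+\ell}(L=n)\ge0 .
\]
If $x^2\le\theta(1+\tau)^2N$, then Lemma \ref{lem:tail} applies to each $n$ in this sum. Together with Lemma \ref{lem:cs} for $k=N+\ell-n<\ell$, it shows that each of the $\ell$ terms is $O(N^{\ell^2/4}e^{-cN/2})$, uniformly in $x$. Decreasing $c$ absorbs the power of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\epsilon<1+\tau$. Put $x=\sqrt N\mu$, so that
\[
|\det(A_{N,\tau}-\mu I)|^\ell=N^{-N\ell/2}\,|\det(X_{N,\tau}-xI)|^\ell .
\]
Now insert \eqref{eq:stirling} into \eqref{eq:Q}, and apply Theorem \ref{thm:Q} with $\theta=(1-\frac{\epsilon}{1+\tau})^2$.
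\end{proof}

\section{The Second Moment and the Proof of Lemma \ref{lem:tail}}\label{sec:tail}

It remains to prove Lemma \ref{lem:tail}. Fix $x$ and $\tau$, and consider the function
\[
\Phi(u)=\frac{1}{(1-u\tau)\sqrt{1-u^2\tau^2}}\,\exp\left(\frac{ux^2}{1+u\tau}\right)=\sum_{j\ge0}\phi_ju^j,
\]
which is holomorphic for $\tau|u|<1$. The second moment turns out to be a partial sum of this series. This can be read off from the formula of \cite{APS} and Mehler's identity, but it also follows from Proposition \ref{prop:exact} by counting degrees.

\begin{lem}\label{lem:taylor}
For every $d\ge1$ we have $\Phi(1)\,Q_{d,2}(x,\tau)=\phi_0+\dots+\phi_d$.
\end{lem}

\begin{proof}
For $u\in[0,1]$, the definition \eqref{eq:Q} gives
\[
F(u):=\frac{\E\det(X_{d,u\tau}-\sqrt u\,xI)^2}{m_d(2)}=\Phi(u)\,Q_{d,2}(\sqrt u\,x,u\tau).
\]
The squared determinant is homogeneous of degree $2d$ in the entries. By Wick's formula, its expectation is a linear combination of products of $p$ covariances and $2d-2p$ means, with $0\le p\le d$. Each covariance is affine in $u$ by \eqref{eq:cov}, and each mean is a multiple of $\sqrt u$. Hence $F$ is a polynomial of degree at most $d$.

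For the parameters $(\sqrt u\,x,u\tau)$, the number \eqref{eq:a} has the form $\sqrt u\,b$, where $b=b(u)$ satisfies $|b|\le|x|$. Replacing $Y$ by $\sqrt u\,Y$ in \eqref{eq:cauchy} shows that $w_\lambda(\sqrt u\,b,u\tau)=u^{|\lambda|/2}w_\lambda(b,\tau)$. An even partition with more than $d$ parts has $|\lambda|/2\ge d+1$, and $Z_{d+2}\ge1$ for all parameters by \eqref{eq:Z}. So Proposition \ref{prop:exact} gives
\[
0\le1-Q_{d,2}(\sqrt u\,x,u\tau)\le\sum_{d<L(\lambda)\le d+2}u^{|\lambda|/2}\,w_\lambda(b,\tau)\,[d+2]_\lambda\le u^{d+1}Z_{d+2}(b,\tau).
\]
Thus $\Phi(u)-F(u)=O(u^{d+1})$ as $u\downarrow0$, with $d$ fixed. It follows that $F$ is the Taylor polynomial of $\Phi$ of degree $d$, and we set $u=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
By enlarging $C$ we may assume $n\ge3$. Choose $r>1$ so close to $1$ that $r\tau<1$ and $c:=\log r-\theta(r-1)>0$. The M\"obius map $u\mapsto u/(1+u\tau)$ sends the circle $|u|=r$ to the circle with diameter $[-\frac r{1-r\tau},\frac r{1+r\tau}]$, so its real part on $|u|=r$ is largest at $u=r$. The prefactor of $\Phi$ also has its largest modulus there. Hence $|\Phi(u)|\le\Phi(r)$ for $|u|=r$, and Cauchy's estimate gives $|\phi_j|\le\Phi(r)r^{-j}$.

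By Proposition \ref{prop:exact} and Lemma \ref{lem:taylor},
\[
\P_n(L=n)\le\P_n(L>n-2)=1-Q_{n-2,2}(x,\tau)=\frac1{\Phi(1)}\sum_{j\ge n-1}\phi_j\le\frac{r^{2-n}}{r-1}\cdot\frac{\Phi(r)}{\Phi(1)}.
\]
Up to a constant depending only on $r$ and $\tau$, the ratio $\Phi(r)/\Phi(1)$ equals
\[
\exp\left(\frac{(r-1)x^2}{(1+\tau)(1+r\tau)}\right)\le e^{\theta(r-1)n}.
\]
Therefore $\P_n(L=n)\le Ce^{-cn}$, as required.
\end{proof}

\end{document}
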